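# Quantum N=4 supersymmetric Toda chain (KdV) hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local bosonic flows of the $N=4$ supersymmetric Toda chain (KdV) hierarchy are quantized with respect to its second Hamiltonian structure. For every central charge, the small $N=4$ superconformal vertex algebra is shown to possess commuting local charges of all positive integer spins, invariant under the $N=4$ supersymmetry and its $gl(2)$ automorphisms. They are unique at generic central charge and tend to the classical Hamiltonians. The classical local conservation laws of spin at least two are classified, and the lowest nonlocal conservation laws are shown to survive quantization.

## 1 Introduction

The $N=4$ supersymmetric Toda chain hierarchy was obtained by Delduc, Gallot and Sorin [1] as a reduction of a supersymmetric KP hierarchy. Its flows $\partial/\partial t_l$ commute with an $N=4$ supersymmetry and its $gl(2)$ automorphisms. Delduc and Sorin [2] then identified its second Hamiltonian structure with the small $N=4$ superconformal algebra, and its second flow with that of the $N=4$ KdV hierarchy [3]. Further Lax representations and matrix relatives were found in [4, 5]. All these results are classical. When Poisson brackets are replaced by operator products, multiple contractions appear, and the Lax formalism does not tell whether they can be compensated. We prove that they can, for every spin and every central charge.

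Quantum local Hamiltonians of bosonic KdV and AKNS hierarchies were constructed by Feigin and Frenkel [6, 7]; see also [8] and the recent explicit construction [9]. Quantum $N=1$ hierarchies are studied in [10], and an $N=2$ hierarchy at $c=3$ in [11]. We know of no earlier existence proof for the quantum $N=4$ hierarchy.

Our starting point is the cohomological method of [6, 7], including its use of homogeneous spaces and of parity. The relevant superalgebra here is $psl(2|2)$, whose representations are not completely reducible. We therefore apply the method to ordinary matrices, where the result is of a known kind, using the adjoint perturbation of homogeneous sine-Gordon theory [12]. We then continue in the matrix size to superdimension zero, a device familiar from [13]. Finally we map the result into the $N=4$ algebra by a reduction modelled on the inverse Hamiltonian reduction of [14]. That this algebra is a Drinfeld–Sokolov reduction of $psl(2|2)$ is well known [15].

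Section 2 states the result, and section 3 classifies the classical conservation laws. Sections 4 and 5 treat the matrix and supermatrix NLS hierarchies. Section 6 describes the reduction. Section 7 completes the proof and discusses nonlocal charges. A rigidity property of the $N=4$ algebra is proved in an appendix.

## 2 N=4 superconformal algebra and its local charges

In this section we fix notation, single out the Hamiltonian of the second flow and state our result.

We write operator products as $[p_\lambda q]=\sum_{m\ge0}\lambda^mp_{(m)}q/m!$. Products of fields are normally ordered. The universal vertex superalgebra $V_\kappa$ is generated by a Virasoro field $L$ with $c=6\kappa$, even primary fields $J,J^\pm$ of weight $1$, and odd primary fields $G^\pm_\alpha$ ($\alpha=1,2$) of weight $3/2$. Up to skew-symmetry, the other nonzero brackets are

$$
\begin{aligned}
&[J_\lambda J]=2\kappa\lambda,\qquad [J_\lambda J^\pm]=\pm2J^\pm,\qquad [J^+{}_\lambda J^-]=J+\kappa\lambda,\\
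&[J_\lambda G^\pm_\alpha]=\pm G^\pm_\alpha,\qquad [J^\pm{}_\lambda G^\mp_\alpha]=G^\pm_\alpha,\\
&[G^\pm_\alpha{}_\lambda G^\pm_\beta]=\pm\epsilon_{\alpha\beta}(\partial+2\lambda)J^\pm,\\
&[G^+_\alpha{}_\lambda G^-_\beta]=-\epsilon_{\alpha\beta}\bigl(L+\tfrac12(\partial+2\lambda)J+\kappa\lambda^2\bigr),\qquad \epsilon_{12}=1 .
\end{aligned}\tag{1}
$$

A *local charge of spin $l$* is the class $\int p$ of a field of weight $l+1$ modulo total derivatives. It acts on fields as the derivation $p_{(0)}$, and $[\int p,\int q]=\int p_{(0)}q$. By $gl(2)$ we mean the derivations generated by $\int J$ and by the $sl(2)$ acting on the index $\alpha$. A charge is *neutral* if it commutes with $\int J$.

Put $L^\pm=L\mp\frac12\partial J$. The supercharges $Q^\pm_\alpha=\int G^\pm_\alpha$ act by

$$
\begin{aligned}
&Q^\pm_\alpha J=\mp G^\pm_\alpha,\quad Q^\pm_\alpha J^\mp=-G^\mp_\alpha,\quad Q^\pm_\alpha J^\pm=0,\quad Q^\pm_\alpha L=\tfrac12\partial G^\pm_\alpha,\\
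&Q^\pm_\alpha G^\pm_\beta=\pm\epsilon_{\alpha\beta}\partial J^\pm,\qquad Q^\pm_\alpha G^\mp_\beta=\mp\epsilon_{\alpha\beta}L^\mp .
\end{aligned}\tag{2}
$$

**(A)** *The neutral charges of spin two annihilated by $Q^+_1$ and $Q^+_2$ are the multiples of*

$$
H_2=\int\bigl(JL+J^+\partial J^-+\Gamma\bigr),\qquad \Gamma=G^+_1G^-_2-G^+_2G^-_1 .\tag{3}
$$

*The other two supercharges annihilate $H_2$ as well.*

Indeed, the possible densities are $JJJ$, $JJ^+J^-$ and $xJL+yJ^+\partial J^-+z^{\alpha\beta}G^+_\alpha G^-_\beta$. The first two are excluded, since their variations contain $JJG^+_\gamma$ and $J^+J^-G^+_\gamma$, which nothing else can cancel. The $Q^+_\gamma$ variation of the rest is

$$
\int\Bigl[(z^{\alpha\beta}\epsilon_{\gamma\beta}-x\delta^\alpha_\gamma)\,G^+_\alpha L^-+(z^{\alpha\beta}\epsilon_{\gamma\alpha}+y\delta^\beta_\gamma)\,\partial J^+G^-_\beta\Bigr].
$$

It vanishes exactly for multiples of (3). The last assertion follows because the automorphism

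$$
C:\quad J\to-J,\quad J^\pm\to-J^\mp,\quad G^\pm_\alpha\to\pm G^\mp_\alpha,\quad L\to L
$$

changes the sign of $H_2$.

The classical limit is obtained by dividing the generators by $\kappa$, multiplying the bracket by $\kappa$, and letting $\kappa\to\infty$. It gives differential polynomials with the Poisson brackets (1) at $\kappa=1$, and (A) holds there too. By [2, 3], the second flow of [1] is generated in this Poisson algebra by a supersymmetric charge of spin two, which is neutral after a rotation of the currents. Its Hamiltonian is therefore proportional to (3).

**Theorem.** *There exist local charges $H_l$ of spins $l=1,2,3,\dots$, polynomial in $\kappa$, with $H_1=\int L$ and $H_2$ given by (3), which have the following properties.*

1. *For every complex $\kappa$ they are nonzero, commute with each other, and are annihilated by the four supercharges and by $gl(2)$.*
2. *For all but countably many $\kappa$, every local charge of spin at least two commuting with $H_2$ is a linear combination of them.*
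3. *Suitably normalized, they tend to the Hamiltonians of the classical hierarchy as $\kappa\to\infty$.*

## 3 Classical conservation laws

In this section we bound the number of local charges conserved by the classical second flow. The argument is a resonance analysis in the spirit of [16].

From (1) and (3), the flow is

$$
\begin{aligned}
\dot J&=(2L+J^2-2J^+J^-)',\\
\dot L&=\bigl(\tfrac12J''+2JL+J^+J^{-\prime}-J^{+\prime}J^-+2\Gamma\bigr)',\\
\dot J^\pm&=\mp J^{\pm\prime\prime}+2JJ^{\pm\prime}\pm2J^\pm L^\mp-2G^\pm_1G^\pm_2,\\
\dot G^\pm_\alpha&=\bigl(\mp G^{\pm\prime}_\alpha+2JG^\pm_\alpha\mp2J^\pm G^\mp_\alpha\bigr)'.
\end{aligned}\tag{4}
$$

**(B)** *Let $l\ge2$. The space of local charges of spin $l$ conserved by (4) is at most one-dimensional for integer $l$, and is zero for half-integer $l$.*

To prove this, split (4) into its linear and quadratic parts $T_1+T_2$. A charge of degree $m$ in the fields is determined by its symbol, that is, its multilinear value on plane waves with exponents $k_1+\dots+k_m=0$. For $k\neq0$ the amplitudes of $e^{kz}$ split into two multiplets $\mathcal U^\pm(k)$, with coordinates $(J^\pm,G^\pm_1,G^\pm_2,L^\pm)$. On them $T_1=\mp k^2$.

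Let $F\neq0$ be conserved, and let $F_m$ denote its part of degree $m$. Since $l\ge2$, we have $F_1=0$. The lowest nonzero part is annihilated by $T_1$. For $m\ge3$ no sum $\sum\pm k_i^2$ vanishes identically on $\sum k_i=0$. Hence $F_2\neq0$, and $F_2$ only pairs $\mathcal U^+(k)$ with $\mathcal U^-(-k)$.

Now evaluate $T_1F_3+T_2F_2=0$ on $u^+\in\mathcal U^+(k)$, $u^-\in\mathcal U^-(-k)$ and a constant field $G^\pm_\alpha=\eta^\pm_\alpha$. The first term vanishes, because the three eigenvalues of $T_1$ add up to zero. The term $F_2(T_2(u^+,u^-),\eta)$ vanishes too. Indeed, at zero exponent only the $J^\pm$ components of $T_2$ survive, and the weight of $F_2$ is too high for a term $J^\pm G$ without derivatives. We are left with

$$
F_2(\delta u^+,u^-)+F_2(u^+,\delta u^-)=0,
$$

where $\delta$ is the part of $T_2(\,\cdot\,,\eta)$ that preserves each multiplet. Using $J'=L^--L^+$ in (4), we find

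$$
\delta J^\pm=-2\epsilon_{\alpha\beta}\eta^\pm_\alpha G^\pm_\beta,\qquad
\delta G^\pm_\alpha=\mp2\eta^\pm_\alpha L^\pm\mp2\eta^\mp_\alpha J^{\pm\prime},\qquad
\delta L^\pm=2\epsilon_{\alpha\beta}\eta^\mp_\alpha G^{\pm\prime}_\beta .
$$

By (2), this is the supersymmetry transformation $2\epsilon_{\alpha\beta}(\eta^+_\alpha Q^-_\beta+\eta^-_\alpha Q^+_\beta)$. Thus $F_2$ is supersymmetric.

For $k\ne0$ the supercharges generate a Clifford algebra isomorphic to the $4\times4$ matrices, so each multiplet is irreducible. An invariant pairing, even or odd, is therefore a multiple of the one given by $H_2$. It follows that $F$ is even, so $l$ is an integer, and that the symbol of $F_2$ is a constant times $k^{l-2}$ times that of $H_2$. Since a conserved charge with $F_2=0$ vanishes, (B) follows.

## 4 Hint for the quantization: the matrix NLS hierarchy

In this section we quantize the matrix NLS hierarchy [17] by the method of [6, 7]. We give the details, since the next section needs the precise form of the result.

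Let $U=U_1\oplus U_2$ have block sizes $a,b\ge2$, and put $n=a+b$. Let $\mathfrak g=sl(U)$, with the form $(x,y)=\operatorname{tr}xy$ and dual bases $t_i,t^i$. Denote by $P$ the projector on $U_1$, by $h$ its traceless part, and by $\mathfrak h$ the block-diagonal subalgebra. We work over $\mathbb O=\mathbb C[[\hbar]]$, and a bar denotes reduction modulo $\hbar$. The current modes obey

$$
[x_m,y_k]=\hbar\bigl([x,y]_{m+k}+m(x,y)\delta_{m+k,0}\bigr).\tag{5}
$$

For a finite-dimensional $\mathfrak g$-module $E$, let $M(E)$ be the induced module, with $x_0=\hbar x$ on $E$. It is graded by level, and $\pi$ denotes the projection on level zero. The Sugawara translation operator is given by

$$
[\partial,x_m]=-mx_{m-1},\qquad \partial v=(1+n\hbar)^{-1}\sum_i t^i_{-1}t_iv\quad(v\in E).\tag{6}
$$

The space $\bar M(E)$ consists of $E$-valued differential polynomials in a matrix $A$, with $x_{-1}=(x,A)$ and $\partial F=F'+A\cdot F$. The operators $\hbar^{-1}x_m$, $m\ge0$, represent $\mathfrak g[t]$ on $M(E)$. Modulo $\hbar$ they are the gauge transformations of $d/dz+A$. The map $w\mapsto(\xi\mapsto\pi\xi w)$ is an isomorphism onto the graded coinduced module,

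$$
M(E)\cong\operatorname{Hom}\bigl(\mathsf U(t\mathfrak g[t]),E\bigr)\otimes\mathbb O .\tag{7}
$$

Indeed, it is injective modulo $\hbar$, because every connection on a formal disc is gauge trivial, and the ranks agree at each level.

**The complex.** Let $E^\bullet$ be the quotient of $\Lambda^\bullet\mathfrak g$ by the ideal generated by the elements $\sum t^i\wedge[t_i,x]$. Invariance of the form and the Jacobi identity give

$$
\sum_i[t^i,x]\wedge[t_i,y]=-\tfrac12\sum_i t^i\wedge[t_i,[x,y]]=0\quad\text{in }E^2.\tag{8}
$$

We use the vertex operators [18] $\phi(x,z)=\sum_k\phi_k(x)z^{-k}$ from $M(E^j)$ to $M(E^{j+1})$. Here $\phi_k$ lowers the level by $k$, and

$$
[y_m,\phi(x,z)]=\hbar z^m\phi([y,x],z),\qquad \phi_0(x)v=x\wedge v .\tag{9}
$$

They exist by Frobenius reciprocity, since the source is induced and, by (7), the target is coinduced. For the same reason, a family of operators with such commutation relations is determined by its matrix elements between level-zero vectors. We apply this twice.

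First, $[\partial,\phi]-\partial_z\phi$ obeys the commutation relation in (9). By (6), its level-zero matrix element is proportional to $\sum[t^i,x]\wedge t_iv$, which vanishes by (8). Hence $[\partial,\phi]=\partial_z\phi$.

Second, $F(x,y,v)=\pi\phi(x,z)\phi(y,w)v$ is a power series in $w/z$ with constant term $x\wedge y\wedge v$. By translation covariance it satisfies

$$
(\partial_z+\partial_w)F=\frac{\hbar}{1+n\hbar}\sum_i\left(\frac{F([t^i,x],y,t_iv)}{z}+\frac{F(x,[t^i,y],t_iv)}{w}\right).
$$

This determines the coefficient of $(w/z)^k$ recursively, since it enters multiplied by $k+O(\hbar)$. By (8), the constant term is itself a solution. So $F=x\wedge y\wedge v$, and the operators $\phi$ anticommute.

Modulo $\hbar$, the operator $\phi_1(h)$ commutes with all modes and kills level zero, so it vanishes. We may thus define

$$
d=\hbar^{-1}\phi_1(h),\qquad d^2=0,\qquad [d,\partial]=0,\qquad [d,y_m]=\phi_{m+1}([h,y]).\tag{10}
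$$

For $X\in M(\mathbb C)$, uniqueness of $\phi$ gives the usual skew-symmetry formula

$$
\hbar\,dX=\sum_{k\ge0}\frac{(-1)^{k+1}}{k!}\,\partial^k\bigl(X_{(k)}h\bigr).\tag{11}
$$

The $\mathfrak h[t]$-invariants $\mathcal C^j\subset M(E^j)$ form a subcomplex, and $\mathcal C^0$ is the coset vertex algebra. By (7), taking these invariants commutes with setting $\hbar=0$. Let $\varepsilon$ be $(-1)^{\rm level}$ times the involution induced by $x\mapsto-x^T$. It commutes with $d$ and anticommutes with $\partial$.

**(C)** *We have $H^0(\bar{\mathcal C})=\mathbb C$. The involution $\varepsilon$ equals $-1$ on $H^1(\bar{\mathcal C})$ and $+1$ on $H^2(\bar{\mathcal C})$.*

To see this, gauge the diagonal blocks of $A$ to zero. Then $\bar{\mathcal C}=(\mathcal P\otimes E^\bullet)^{\mathfrak h}$, where $\mathcal P$ consists of differential polynomials in the off-diagonal blocks. By (10), $\bar d$ is the odd derivation that kills $E^\bullet$, commutes with $\partial$, and sends $(y,A)$ to $[P,y]$.

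Consider the space of idempotents $R=P+\sum_{j\ge1}R_j\mu^{-j}$. The off-diagonal blocks of the $R_j$ are free coordinates on it. Put $A=R_1$ and

$$
R'=-[A+\mu P,R],\qquad\text{that is,}\qquad \partial R_j=[R_{j+1},P].\tag{12}
$$

The off-diagonal blocks of $R_j$ are those of $A^{(j-1)}$, up to signs and terms with lower derivatives. So $\mathcal P$ is the coordinate ring of this space.

The pro-unipotent group of $\mathfrak n=\mu^{-1}\mathfrak g[\mu^{-1}]$ acts transitively on it by conjugation. The stabilizer corresponds to $\mathfrak n_{\mathfrak h}=\mu^{-1}\mathfrak h[\mu^{-1}]$. For the vector fields $\zeta_xR=[x/\mu,R]$, eq. (12) gives

$$
\zeta_xA=[x,P],\qquad \zeta_x(f')=(\zeta_xf)'-\zeta_{[A,x]}f .
$$

Hence $f\mapsto\sum(\zeta_{t_i}f)t^i$ commutes with $\partial$ and agrees with $\bar d$ on $A$. It therefore equals $\bar d$. Consequently $\mathcal P\otimes E^\bullet$ is a quotient of the Chevalley–Eilenberg complex $\mathcal P\otimes\Lambda^\bullet\mathfrak n^*$.

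We now use the Garland–Lepowsky theorem [19]. It states that $H^\bullet(\mathfrak n)$ is a sum of irreducible $\mathfrak g$-modules, one for each dominant alcove, and that only the fundamental alcove gives the trivial module. If $m_\alpha$ is the integer part of the positive root $\alpha$ on the alcove, the module has cohomological degree $\sum m_\alpha$ and $\mu$-degree $\sum m_\alpha(m_\alpha+1)/2$.

These two degrees differ only if $m_\theta\ge2$ for the highest root $\theta$. In that case each of the $n-2$ decompositions $\theta=\alpha+\beta$ has $m_\alpha+m_\beta\ge1$, so $\sum m_\alpha\ge n$. By definition, $E^j$ is the part of $H^j(\mathfrak n)$ of $\mu$-degree $j$. Thus the kernel of $\Lambda^\bullet\mathfrak n^*\to E^\bullet$ has no cohomology below degree $n$. Filtering by the level in $\mathcal P$, we get the same statement with coefficients in $\mathcal P$.

Since $n\ge4$, Shapiro's lemma gives, for $j\le2$,

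$$
H^j(\bar{\mathcal C})=H^j(\mathfrak n,\mathcal P)^{\mathfrak h}=H^j(\mathfrak n_{\mathfrak h})^{\mathfrak h}=\Lambda^j\bigl(h\mu^{-1}\mathbb C[\mu^{-1}]\bigr)^* .
$$

The last step uses the same theorem for $sl_a$ and $sl_b$. The involution $\varepsilon$ is induced by $R\mapsto R^T$ and $x(\mu)\mapsto-x(\mu)^T$. It reverses $h$, so it acts here as $(-1)^j$. This proves (C).

**The Hamiltonians.** Consider the equation

$$
dX=\partial Y,\qquad X\in\mathcal C^0\ \text{of positive level},\qquad Y\in\mathcal C^1 .\tag{13}
$$

**(D)** *Every classical solution of (13) lifts to a solution over $\mathbb O$. Any two solutions satisfy $X_{(0)}\tilde X\in\partial\mathcal C^0$.*

First, $\partial$ is injective on $\bar M(E^1)$ and $\bar M(E^2)$. Indeed, an element of its kernel must be constant, hence $\mathfrak g$-invariant, and neither $\mathfrak g$ nor $\Lambda^2\mathfrak g$ has invariants. So (13) implies $dY=0$. Next, (C) gives three facts, order by order in $\hbar$: $d$ is injective on the positive levels of $\mathcal C^0$; every $\varepsilon$-even $1$-cocycle is exact; and every $\varepsilon$-odd classical $1$-cocycle lifts to a cocycle.

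If $X$ is $\varepsilon$-odd, then $Y$ is even, so $Y=dZ$ and $X=\partial Z$. This holds both classically and over $\mathbb O$, and such solutions lift trivially. If $\bar X$ is even, lift $\bar Y$ to an odd cocycle $Y$. Then $\partial Y$ is an even cocycle, so $\partial Y=dX$, and $X$ lifts $\bar X$.

By (11), eq. (13) is solvable for $Y$ exactly when $X_{(0)}h\in\partial\mathcal C^1$. This condition is preserved by the bracket, since $(X_{(0)}\tilde X)_{(0)}=[X_{(0)},\tilde X_{(0)}]$. Up to total derivatives, $X$ and $\tilde X$ are $\varepsilon$-even. Then $X_{(0)}\tilde X$ is an odd solution, hence a total derivative. This proves (D).

By (12), $\zeta_x\operatorname{tr}(PR_{l+1})=(x,[R_l,P])=(x,\partial R_{l-1})$. For every $l\ge2$ we thus have the classical solution

$$
\bar X_l=\operatorname{tr}(PR_{l+1}),\qquad \bar Y_l=R_{l-1}.\tag{14}
$$

Let $q,r$ be the upper and lower off-diagonal blocks of $A$. From (12) and $R^2=R$,

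$$
\int\bar X_l=-l\int\operatorname{tr}\bigl(q\,r^{(l-1)}\bigr)+\text{terms of higher degree}.\tag{15}
$$

## 5 Generalization to supermatrices

In this section $U_1$ and $U_2$ are arbitrary superspaces, of superdimensions $a$ and $b$. We take $\mathfrak g=gl(U)$, $\mathfrak h=gl(U_1)\oplus gl(U_2)$ and $h=P$, and replace traces by supertraces.

**(E)** *For every $l\ge2$ the coset $\mathcal C^0$ contains a field $X_l$ of level $l+1$ with classical limit (14). These fields satisfy $X_{l\,(0)}X_k\in\partial\mathcal C^0$.*

For ordinary spaces, passing from $sl$ to $gl$ does not change the solutions of (13) at these levels. The trace current drops out of the coset, and $\partial\operatorname{tr}Y=0$ forces $\operatorname{tr}Y=0$.

Call a *trace monomial* a product of negative modes, applied to the vacuum, in which all matrix indices are contracted in pairs. Each pair runs over $U_1$ or over $U_2$, with the usual sign rule. With one or two extra matrix letters, we describe in the same way $\mathfrak h$-invariant vectors of $M(\mathfrak g)$, and equivariant maps from $\mathfrak h$ to $M(\mathbb C)$ or $M(\mathfrak g)$. Fix one ordering of the modes for each commutative monomial. For ordinary spaces with $a,b$ large compared with the level, the chosen monomials form bases, by the fundamental theorems of invariant theory.

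The relations (5) are built from Kronecker symbols alone. Whenever they are used to reorder a monomial, or to compute $\hbar^{-1}y_m$, a product $X_{(k)}$, or the operators (6) and (11), the outcome is again a combination of trace monomials. The space $U$ enters only through closed index loops, each giving $a$ or $b$, and through $n=a+b$ in (6). All these operations are therefore given by universal matrices over $\mathbb C[a,b][[\hbar]]$, valid for every $U$. At $\hbar=0$, the operators $\hbar^{-1}y_m$, $\partial$ and $d$ merely substitute nonempty matrix words for letters. So their classical matrices do not depend on $a,b$.

Fix $l$. Equation (13), together with the conditions $\hbar^{-1}y_mX=\hbar^{-1}y_mY=0$ for $y\in\mathfrak h$ and $m>0$, is a finite linear system. After constant changes of basis its matrix is

$$
\begin{pmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{pmatrix}\equiv\begin{pmatrix}1&0\\0&0\end{pmatrix}\pmod\hbar .
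$$

By (D), all classical solutions lift when $a,b$ are large integers. Hence $B_{22}-B_{21}B_{11}^{-1}B_{12}$ vanishes at those points. Each of its $\hbar$-coefficients is a polynomial in $a,b$, so it vanishes identically.

The gauge-invariant extension of (14) is a constant vector $(0,v)$ in this basis. Then $(-B_{11}^{-1}B_{12}v,\,v)$ solves the system for all $a,b$, and it defines $X_l$.

Finally, the matrix of $\partial$ on positive levels is constant and injective modulo $\hbar$. It therefore has a left inverse over $\mathbb C[a,b][[\hbar]]$. Apply this inverse to $X_{l\,(0)}X_k$ and call the result $Z$. By (D), the identities $X_{l\,(0)}X_k=\partial Z$ and $y_mZ=0$ hold for large integers $a,b$. So they hold identically, and (E) is proved.

## 6 Reduction to the N=4 superconformal algebra

In this section we take $U_1=U_2=\mathbb C^{1|1}$, so that $a=b=0$, and map the coset into $V_\kappa$ over the field $\mathbb K=\mathbb C((\hbar))$.

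Label the basis of $U_1$ by $1,3$ and that of $U_2$ by $2,4$, where $1,2$ are even and $3,4$ are odd. We use the same letter for a matrix and its current. Fields commuting with the identity current involve only the currents of $sl(2|2)$, among which the identity is central. Setting it to zero maps $\mathcal C^0$ into the current algebra $\mathcal V$ of $psl(2|2)$.

We regrade $\mathcal V$ by subtracting half the eigenvalue of $\operatorname{ad}(e_{11}-e_{22})$ from the level:

| weight | currents |
|---|---|
| $0$ | $e=e_{12}$ |
| $1/2$ | $e_{13},\ e_{42},\ e_{32},\ e_{14}$ |
| $1$ | $P=e_{11}+e_{33},\ \ e_{33}-e_{44},\ \ e_{34},\ \ e_{43}$ |
| $3/2$ | $e_{31},\ e_{24},\ e_{41},\ e_{23}$ |
| $2$ | $e_{21}$ |

On the image of $\mathcal C^0$ the weight equals the level.

We use the following procedure twice. Suppose fields $\varphi_i,\chi_i$ satisfy

$$
[\varphi_i{}_\lambda\varphi_j]=[\chi_i{}_\lambda\chi_j]=0,\qquad[\varphi_i{}_\lambda\chi_j]=\pm\hbar\delta_{ij}.
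$$

The modes $\hbar^{-1}\varphi_{i(m)}$ and $\chi_{i(-m-1)}$, $m\ge0$, obey canonical relations. In both applications the former lower the weight, which is bounded below. By the algebraic Stone–von Neumann theorem, the latter freely generate the whole space from the commutant of the $\varphi_i$, and the same holds modulo $\hbar$. Thus setting $\chi_i=0$ identifies the classical limit of the commutant with the differential polynomials in the remaining fields.

The $\varphi_i$ are central in their commutant, and we divide by them. The classical commutant is free over the algebra generated by the $\varphi_i$ and their derivatives. By the long exact sequence of Tor, the quotient therefore has no $\hbar$-torsion. Its classical limit consists of functions on $\varphi=\chi=0$, with the Dirac bracket.

**Inverting $e$.** Add free fields $\beta,\gamma$ of weights $1,0$, with $[\beta_\lambda\gamma]=\hbar$. The derivation $\hbar^{-1}(\beta e)_{(0)}$ is nilpotent on the generators. Its exponential $g$ fixes $e$ and $\beta$, and sends $\gamma$ to $\gamma+e$. Adjoin $\gamma^{-1}$ as in [20], and reduce with $\varphi=\gamma+e$, $\chi=\beta$.

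The resulting algebra $\mathcal B$ contains the currents $g(x)$, which we again call $x$, and the field $e^{-1}=-\gamma^{-1}$. Its classical limit is $\bar{\mathcal V}[e^{-1}]$. The field $e^{-1}$ commutes with every current that commutes with $e$. Since $g(P)=P-\beta e$, we also have $[P_\lambda e^{-1}]=-\hbar e^{-1}$. We complete each component of fixed weight and $P$-charge $\hbar$-adically. It is then a free $\mathbb O$-module of finite rank.

**The main reduction.** In the part of $\mathcal B$ of $P$-charge zero, take

$$
\varphi=(e_{13},\ e_{42},\ P),\qquad \chi=(e^{-1}e_{32},\ e^{-1}e_{14},\ \ln e).
$$

For the last pair we use only the modes $P_{(m)}$, $m\ge1$, and the field $\partial\ln e=e^{-1}\partial e$. Note that $[P_\lambda P]=0$, because $\operatorname{str}P=0$. Call the reduced algebra $\mathcal W$. All three $\varphi_i$ lie in $\mathfrak h$, so we obtain a homomorphism

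$$
\rho:\ \mathcal C^0\to\mathcal W .
$$

Its classical limit is restriction to the surface

$$
e=1,\qquad P=e_{13}=e_{42}=e_{32}=e_{14}=0 .\tag{16}
$$

The eight remaining currents freely generate $\bar{\mathcal W}$. On (16), the matrix of brackets of the constraints has two blocks. One pairs $e$ with $P$, and the other pairs the currents of weight $1/2$ nondegenerately. On this surface, the remaining currents of weights $1$ and $3/2$ commute with $e$, and those of weight $1$ also commute with the currents of weight $1/2$. The Dirac bracket therefore has three properties:

- (i) The currents of weight $1$ form affine $sl(2)$ at level $-1$, and those of weight $3/2$ form two doublets.
- (ii) The $\lambda^2$ term in the bracket of two currents of weight $3/2$ is a nondegenerate form, since the supertrace pairs weights $1/2$ and $3/2$ nondegenerately.
- (iii) The bracket of $e_{31}$ and $e_{23}$ contains $e_{21}$.

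The appendix deduces that $\mathcal W\otimes\mathbb K\cong V_\kappa$, with $\kappa=-\hbar^{-1}+O(1)$, and that $\mathcal W$ is generated by $\hbar$ times the generators in (1).

**Two supersymmetries.** Let $D_0,D_1,D_2$ be $\hbar^{-1}$ times the zero modes of $e_{33}-e_{44}$, $e_{31}$ and $e_{24}$. They preserve the span of the $\varphi_i$, so they descend to derivations of $\mathcal W$. They annihilate the image of $\rho$, because the three matrices lie in $\mathfrak h$. In the appendix the generators are chosen so that $D_0=J_{(0)}$.

The derivations $D_1,D_2$ raise the weight by $1/2$ and the eigenvalue of $D_0$ by one. They are linearly independent. Indeed, $e\,e_{43}$ commutes with the $\varphi_i$, and its images under them restrict on (16) to $-e_{41}$ and $e_{23}$.

Every derivation $D$ of $V_\kappa$ of weight $1/2$ is a supercharge. To see this, put $v=DL$. Then $v_{(0)}=[D,\partial]=0$ and $v_{(1)}=[D,L_{(1)}]=-\frac12D$. Skew-symmetry gives

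$$
0=v_{(0)}L=\tfrac32\partial v-\tfrac12\partial^2(L_{(2)}v).
$$

So $v=\frac13\partial(L_{(2)}v)$ and $D=\frac23(L_{(2)}v)_{(0)}$, where $L_{(2)}v$ has weight $3/2$. Thus $D_1,D_2$ span the same space as $Q^+_1,Q^+_2$, and we conclude:

**(F)** *The image of $\rho$ is neutral and is annihilated by $Q^+_1$ and $Q^+_2$.*

## 7 Local and nonlocal quantum Hamiltonians

In this section we finish the proof of the theorem and apply it to nonlocal charges.

For $l\ge2$ put $I_l=\int\rho(X_l)$. By (E), these charges commute. Their classical limits are nonzero. To check this, set all remaining currents on (16) to zero except $e_{34}$ and $e_{43}$. Then $A$ is the direct sum of a constant nilpotent $2\times2$ matrix, which contributes nothing, and the matrix of the scalar NLS hierarchy, whose contribution is nonzero by (15).

By (F) and (A), $I_2$ is a nonzero multiple of $H_2$. Hence every $I_l$ commutes with $H_2$.

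In each spin, the dimension of the centralizer of $H_2$ over $\mathbb K$ is at most its classical dimension. So, by (B), the centralizer is $\mathbb K I_l$ in integer spin $l\ge2$, and is zero in half-integer spin greater than two. For any supercharge $Q$, the charge $[Q,I_l]$ has spin $l+\frac12$ and commutes with $H_2$. It therefore vanishes. The $sl(2)$ acting on $\alpha$ fixes $H_2$, so it preserves the line $\mathbb KI_l$ and acts trivially on it. By (B), the classical limit of $I_l$ is, up to a factor, the only conserved charge of (4) of spin $l$. This gives property 3.

In a Poincaré–Birkhoff–Witt basis of $V_\kappa$, the matrix of $\partial$ does not depend on $\kappa$, and that of $[H_2,\cdot\,]$ is polynomial in $\kappa$. Ranks do not change under the extension $\mathbb C(\kappa)\subset\mathbb K$. So $\mathbb KI_l$ contains a charge $H_l$ whose coefficients are polynomials in $\kappa$ without a common zero. All the relations just proved are polynomial identities in $\kappa$, which gives property 1. In each spin the rank can drop at only finitely many values of $\kappa$, which gives property 2. The theorem is proved.

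We turn to nonlocal charges. Let $p,q$ be conserved densities, so that $H_lp=\partial p_l$ and $H_lq=\partial q_l$. The variation of $\int p\,\partial^{-1}q$ under $H_l$ is, by definition, the local charge

$$
\Omega_l(p,q)=\int(p\,q_l-p_l\,q),
$$

obtained by integrating by parts.

**(G)** *For every $\kappa$, the following charges have zero variation under all $H_l$:*

$$
\int G^+_1\partial^{-1}G^-_1,\qquad \int\bigl(J^+G^-_1-\tfrac12JG^+_1-G^+_1\partial^{-1}L\bigr).\tag{17}
$$

Take $p=G^+_1$ and $q=G^-_1$. Then $\Omega_2$ is neutral, has spin three, and contains two fields with $\alpha=1$. It is thus a combination of $\int G^+_1\partial G^-_1$ and $\int JG^+_1G^-_1$. Both change sign under $C$, whereas $\Omega_2$ is invariant. So $\Omega_2=0$.

Commutativity of the Hamiltonians gives $H_2p_l=H_lp_2$ and $H_2q_l=H_lq_2$. Therefore

$$
[H_2,\Omega_l]-[H_l,\Omega_2]=\int\partial(p_2q_l-p_lq_2)=0 .
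$$

For generic $\kappa$, property 2 makes $\Omega_l$ a multiple of $H_{l+1}$. It has nonzero $sl(2)$ weight, so it vanishes. Being polynomial in $\kappa$, it vanishes for all $\kappa$. By (2), the second charge in (17) is the $Q^+_2$ variation of the first, and $Q^+_2$ commutes with $H_l$. This proves (G).

Acting on (17) with $sl(2)$ and $C$, we obtain three bosonic charges of spin $1$ and four fermionic charges of spin $3/2$. These are the spins of the first nonlocal generators beyond the supersymmetry algebra in [1].

## 8 Conclusion

We have shown that the local Hamiltonians of the $N=4$ Toda chain (KdV) hierarchy deform to commuting charges of the $N=4$ superconformal vertex algebra at every central charge. The full supersymmetry and its $gl(2)$ automorphisms are preserved, and the deformation is unique at generic central charge. We have also found all classical local conservation laws of spin at least two, and shown that the nonlocal laws (17) have no anomaly.

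The charges are nonzero in the universal algebra, but some may vanish in its simple quotients. We have not obtained closed formulas for them, their spectrum, or the quantum deformation of the complete algebra of nonlocal flows of [1].

## Appendix

We show that properties (i)–(iii) force the brackets (1). A uniqueness theorem of this kind for minimal W-algebras is given in [21]. The components of $\mathcal W$ of weights $0,\frac12,1,\frac32,2$ have ranks $1,0,3,4,10$.

By (i) and the rigidity of $sl(2)$ and its finite-dimensional modules, we can choose $J,J^\pm,G^\pm_\alpha\in\hbar^{-1}\mathcal W$ obeying the first two lines of (1), with $\kappa=-\hbar^{-1}+O(1)$. All derivations of $sl(2)$ are inner, so we may arrange $D_0=J_{(0)}$ in weight one. In weight $3/2$ the eigenvalues of $D_0$ are $\pm1$, and $J^+_{(0)}$ raises them by two. So the equality holds there too, and then on all fields generated by these.

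Let $G,\tilde G$ denote fields of weight $3/2$. The form $G_{(2)}\tilde G$ is symmetric and $sl(2)$-invariant. By (ii), rescaling $G^\pm_2$ by a unit of $\mathbb O$ brings it to the form prescribed by (1). For a field $y$ of weight one and $m\ge1$, the Jacobi identity gives

$$
y_{(m)}\bigl(G_{(k)}\tilde G\bigr)=(y_{(0)}G)_{(m+k)}\tilde G .\tag{A.1}
$$

The same identity holds in $V_\kappa$. No nonzero field of weight one is killed by all $y_{(1)}$. Hence $G_{(1)}\tilde G$ is as in (1).

In weight two, the currents generate a nine-dimensional subspace. It contains no nonzero vector killed by all $y_{(m)}$, $m\ge1$, since $\kappa$ is generic. Such vectors therefore span at most a line, which is a singlet. By (A.1), the triplet components of $G_{(0)}\tilde G$ are as in (1). Three of the four singlet components are antisymmetric in $G,\tilde G$. They vanish by skew-symmetry, because there is no singlet of weight one. We use the fourth to define $L$. Now all relations displayed in (1) hold, and (A.1) gives $[y_\lambda L]=\lambda y$.

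Each of the four supercharges squares to zero, and its anticommutator with a suitable partner is $\pm L_{(0)}$. So $L_{(0)}-\partial$ commutes with all of them. It kills the currents, and therefore also $G^\pm_\alpha$ and $L$.

For a basis field $G$ and its partner $\tilde G$, we have $(G_{(0)}\tilde G)_{(1)}G=G_{(0)}(\tilde G_{(1)}G)$. This expresses $L_{(1)}G$ through known brackets, so it equals $\frac32G$, as in $V_\kappa$. The higher products $L_{(m)}G$ vanish by weight. Since $L$ occurs in $G_{(0)}\tilde G$, the Jacobi identity now determines $[L_\lambda L]$, which is thus the Virasoro bracket with $c=6\kappa$.

Finally, by (iii), the classical limit of $\hbar L$ contains $e_{21}$. So the eight generators, multiplied by $\hbar$, freely generate $\bar{\mathcal W}$, and hence $\mathcal W$.
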